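\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1pt,topsep=3pt}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\phi{\varphi}
\def\one{\mathbf{1}}
\def\bun{\mathcal{S}}
\def\prof{\boldsymbol{\theta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\proj}{proj}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Exact fairness and incentives]{Exact fairness and exact incentives in combinatorial assignment}
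\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random assignment of bundles of indivisible goods to agents with finitely many possible types. Echenique, Erlanson and Vakarova construct an efficient mechanism that is approximately envy-free and approximately incentive compatible near a known large economy. We show that neither approximation is needed. For every type distribution with full support, there is a mechanism that is feasible, Pareto efficient and envy-free at all profiles, and exactly incentive compatible, ex post, on a fixed neighborhood of that distribution once the population is large. No genericity assumption is made, and small coalitions cannot manipulate either. We also construct a mechanism that does not know the distribution, under which the probability of a manipulable profile vanishes at any prescribed subexponential rate, for every distribution with full support. An example with three objects and four types shows that this rate cannot be improved, and that no efficient and nearly envy-free mechanism is nearly incentive compatible at all large profiles.
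\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A planner who assigns indivisible goods by lottery would like the outcome to be efficient, to be free of envy, and to rest on preferences that agents are willing to reveal. In small economies these goals conflict \citep{Zhou1990}. In large economies the conflict is known to soften, and the usual conclusion is that some of the goals hold up to a vanishing error. We ask whether the error can be removed.

Our starting point is the main theorem of \citet{EEV2026}, henceforth EEV. In their model agents receive bundles, every realization of the lottery must satisfy the resource constraints, and there are finitely many types. They fix a limiting economy, consisting of a type distribution with full support and a vector of per-capita supplies. They then construct a Pareto optimal mechanism under which envy and the gain from a false report are at most $C(e+1/N)$, where $N$ is the number of agents and $e$ is the distance to the limiting economy.

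We prove that both bounds can be replaced by zero. Our mechanism is Pareto optimal and envy-free at every profile of every finite economy. When the population is large and the empirical distribution of types lies in a fixed neighborhood of the reference distribution, truthful reporting is an exact best response. Moreover, no coalition containing up to a fixed fraction of the population can make all of its members better off. The result holds for arbitrary utilities, ties included, and uniformly over supplies.

It is natural to want more: one mechanism that needs no reference distribution and is incentive compatible whenever every type is well represented. We show that this is impossible, even approximately and even with unit demand, and we determine how close one can come. A mechanism without a reference distribution can confine manipulation to a fraction $O(1/N)$ of the type counts in any compact set of full-support distributions. When types are sampled independently, it can make the probability of a manipulable profile vanish at any prescribed subexponential rate, whatever the full-support distribution. Both guarantees are the best possible.

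Exact incentive compatibility would be easy if each type strictly preferred its own lottery in the limit to that of every other type. But efficiency and envy-freeness can force types with different preferences to receive the same lottery. We call a maximal set of such types a pool. In a finite economy, the members of a pool may have to share a few leftover bundles, which they value differently. Their lotteries then differ by terms of order $1/N$, and this is also the order of the effect that one report has on the outcome. Sensitivity bounds cannot tell which of the two is larger.

The proof resolves this in three steps. First, we strengthen envy-freeness. We find efficient allocations in which, for each ordered pair of types, either the first prefers its own lottery by a margin \emph{proportional to the distance between the two lotteries}, or it has priority over the second. Next, we show that the limiting economy has an allocation of this kind that survives every small perturbation, including those caused by indivisibility. Finally, we define the mechanism so that a false report within a pool moves the outcome by at most a multiple of $1/N$ \emph{times that same distance}. The margin then dominates, however small the distance may be.

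\section{Related Literature}

The model and the question are those of EEV, and our Theorem~\ref{thm:main} strengthens their Theorem~6. As described by EEV, the independent work of \citet{CitannaTvede2026} obtains fairness, efficiency constrained to fair outcomes, and approximate incentive compatibility in a model with endowments. The existence of efficient and envy-free lotteries, without incentive constraints, is established by \citet{HyllandZeckhauser1979} for unit demand, and by \citet{ColeTao2021}, \citet{Vakarova2026} and EEV in more general settings. Like the last three papers, we look for a fixed point in the space of welfare weights.

\citet{JacksonKremer2007} and \citet{AzevedoBudish2019} connect envy-freeness with approximate incentive compatibility in large markets. Exact incentive compatibility has generally come with a weaker notion of efficiency or a stronger assumption on information. \citet{GulPostlewaite1992} obtain incentive compatible and nearly efficient allocations in replica economies, and \citet{BoukourasKoufopoulos2017} implement efficient allocations when the realized number of agents of each type is common knowledge. \citet{KojimaManea2010} show that probabilistic serial is exactly incentive compatible for a given utility function when capacities are large. \citet{Nguyen2026} extends this to classes of shared resource constraints, and gives supply structures under which every ordinally efficient and envy-free ordinal mechanism remains manipulable. The efficiency notion in these last two papers is ordinal, and therefore weaker than ours.

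The closest precedent for our mechanism without a reference distribution is \citet*{NguyenTeytelboymVardi2025}. They round the reported distribution to a random grid, and obtain a combinatorial assignment mechanism under which, with probability tending to one, no agent can gain by misreporting. It is ordinally envy-free, asymptotically ordinally efficient, and implemented by nearly feasible allocations. We also divide the space of distributions into cells. Our outcome, however, varies within a cell so as to remain exactly feasible and Pareto optimal. Our impossibility result builds on an observation of \citet{BMSY2019}: when two bads are divided, the set of efficient and envy-free allocations can be disconnected, so that no continuous selection exists. Discontinuity alone does not imply manipulability, and we show that in a suitable example some jump must be profitable.

Several tools are borrowed. Longest paths in the envy graph come from the theory of envy-free transfers \citep{Aragones1995,HalpernShah2019}. The fact that a small penalty does not destroy optimality in a linear problem is in \citet{MangasarianMeyer1979}. The stability argument is that of \citet{Kinoshita1952} for essential sets of fixed points, and we combine it with a semialgebraic dimension count in the spirit of \citet{BlumeZame1994}. The integer arguments rest on \citet{Graver1975} and \citet{CookEtAl1986}.

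\section{The Model}\label{sec:model}

\subsection{Notation and primitives}

We use the model of EEV. There is a set $\bun$ of $m$ bundles and a set $\Theta$ of $q\geq2$ types, both finite. Bundle $s$ uses the vector of resources $R_s\in\Z_+^k$. Type $\theta$ has a von Neumann--Morgenstern utility $u_\theta:\bun\to[0,M]$, where $M>0$. These primitives are fixed. Throughout, $\norm{\cdot}$ is the $\ell^1$ norm.

With $N$ agents and supplies $B\in\Z_+^k$, an allocation $(s_1,\dots,s_N)\in\bun^N$ is \df{feasible} if $\sum_iR_{s_i}=B$. The pair $(N,B)$ is \df{feasible} if such an allocation exists. A \df{random feasible allocation} is a lottery over feasible allocations, and we write $x_i\in\Delta(\bun)$ for the marginal of agent $i$. A type profile $\prof=(\theta_1,\dots,\theta_N)$ has a \df{count vector} $n=(n_\theta)_{\theta\in\Theta}$, which records the number of agents of each type, and a distribution $d(\prof)=n/N$.

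A random feasible allocation is \df{Pareto optimal} if no other one gives every agent at least the same expected utility and some agent more. It is \df{$\epsilon$-envy-free} if $u_{\theta_i}\cdot x_i+\epsilon\geq u_{\theta_i}\cdot x_j$ for all $i,j$, and \df{envy-free} if this holds with $\epsilon=0$. It \df{treats equal types equally} if agents of the same type have the same marginal.

\subsection{Count tables and menus}

Let $A$ be the integer matrix that acts on tables $z\in\R^{\Theta\times\bun}$ by
\[
Az=\Bigl(\bigl(\textstyle\sum_sz_{\theta s}\bigr)_{\theta\in\Theta},\ \sum_{\theta,s}R_sz_{\theta s}\Bigr).
\]
For a feasible pair $(N,B)$ and a count vector $n$, the set of \df{count tables} and its convex hull are
\[
\mathcal Z(n,B)=\{z\in\Z_+^{\Theta\times\bun}:Az=(n,B)\},\qquad C(n,B)=\conv\mathcal Z(n,B).
\]
For $b=(d,\sigma)$, let $P(b)=\{y\geq0:Ay=b\}$. If $b=(n/N,B/N)$, let $P_N(b)=C(n,B)/N$. Thus $P_N(b)\subseteq P(b)$, and the inclusion may be strict.

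A \df{menu} is a list $x=(x_\theta)_{\theta\in\Theta}$ of lotteries over bundles. When $d\gg0$, its \df{mass vector} is $(d_\theta x_\theta)_\theta$. We write $X(b)$ for the set of menus whose mass vector is in $P(b)$, and $X_N(b)$ for the set of those whose mass vector is in $P_N(b)$. These are the feasible menus of the \df{large economy} $b$ and of the \df{finite economy} $(N,b)$. A feasible menu is Pareto optimal if no other feasible menu is weakly better for all types and strictly better for one. Let $\dist(x,x')=\max_\theta\norm{x_\theta-x'_\theta}$.

We use two facts from EEV.

\begin{lemma}[EEV, Lemma~3 and Theorem~5]\label{lem:EEV}
Let $(N,B)$ be feasible, and fix a type profile.
\begin{enumerate}
\item The expected count table of every random feasible allocation is in $C(n,B)$. Conversely, for each $w\in C(n,B)$, some random feasible allocation gives every agent of type $\theta$ the marginal $w_\theta/n_\theta$.
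\item Some random feasible allocation is Pareto optimal and envy-free, and treats equal types equally.
\end{enumerate}
\end{lemma}

By the first part, a Pareto optimal menu in $X_N(b)$ is implemented by a Pareto optimal random feasible allocation. Indeed, averaging a Pareto improvement within types would give a dominating menu.

\section{Exact incentive compatibility}\label{sec:results}

\subsection{Mechanisms}

For a feasible pair $(N,B)$, a \df{mechanism} $\mu$ assigns a random feasible allocation to each profile of reports $r\in\Theta^N$. We write $\mu(r)_i$ for the marginal of agent $i$. The mechanism is Pareto optimal, is $\epsilon$-envy-free, or treats equal types equally if $\mu(r)$ has the property, with respect to the reported types, at \emph{every} $r$.

\begin{definition}
A mechanism $\mu$ is \df{$\epsilon$-incentive compatible at $\prof$} if
\[
u_{\theta_i}\cdot\mu(\prof)_i+\epsilon\geq u_{\theta_i}\cdot\mu(\tau,\prof_{-i})_i
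\]
for all agents $i$ and all $\tau\in\Theta$. It is \df{incentive compatible at $\prof$} if this holds with $\epsilon=0$. A nonempty coalition $I$ \df{manipulates $\mu$ at $\prof$} if there is a profile $r$, equal to $\prof$ outside $I$, with $u_{\theta_i}\cdot\mu(r)_i>u_{\theta_i}\cdot\mu(\prof)_i$ for all $i\in I$.
\end{definition}

\subsection{A known reference distribution}

\begin{theorem}\label{thm:main}
Let $d^*\in\Delta(\Theta)$ have full support. There exist $\eta>0$, $N_0\in\mathbb N$, and a mechanism $\mu_{N,B}$ for each feasible pair $(N,B)$, with the following properties.
\begin{enumerate}
\item Each $\mu_{N,B}$ is Pareto optimal and envy-free, and treats equal types equally.
\item If $N\geq N_0$ and $\norm{d(\prof)-d^*}\leq\eta$, then $\mu_{N,B}$ is incentive compatible at $\prof$, and no coalition of at most $\eta N$ agents manipulates it at $\prof$.
\end{enumerate}
\end{theorem}

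In Theorem~6 of EEV, envy and individual gains are bounded by a given $\epsilon>0$ on a neighborhood of a reference pair $(d^*,\sigma^*)$ that shrinks with $\epsilon$. Here $\epsilon=0$ on a fixed neighborhood, envy is absent outside the neighborhood as well, and there is no restriction on $B/N$. As in EEV, the guarantee is ex post. It applies to any reports by the other agents, truthful or not, whose distribution is close enough to $d^*$.

\subsection{No reference distribution}

\begin{theorem}\label{thm:priorfree}
Let $(\delta_N)$ be any sequence of positive numbers tending to zero. There are mechanisms $\mu_{N,B}$, one for each feasible pair, that are Pareto optimal and envy-free, treat equal types equally, and have the following properties.
\begin{enumerate}
\item For every $d^*$ with full support there is $N_0$ such that, if $N\geq N_0$ and $\norm{d(\prof)-d^*}\leq\delta_N$, then $\mu_{N,B}$ is incentive compatible at $\prof$, and no coalition of at most $\delta_NN$ agents manipulates it at $\prof$.
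\item For every $\alpha>0$, among the profiles in which each type has share at least $\alpha$, those at which $\mu_{N,B}$ is not incentive compatible have $O(N^{q-2})$ distinct count vectors, uniformly in $B$.
\end{enumerate}
\end{theorem}

For $\alpha<1/q$, the number of count vectors with all shares at least $\alpha$ is of order $N^{q-1}$. The exceptional ones therefore make up a fraction $O(1/N)$.

\subsection{The limits of the result}

Consider the unit-demand model with three objects $\mathsf O,\mathsf A,\mathsf B$ and four types, whose utilities are as follows.
\begin{equation}\label{eq:example}
\begin{array}{c|cccc}
 &u_1&u_2&u_3&u_4\\\hline
\mathsf O&3&3&3&3\\
\mathsf A&2&2&1&0\\
\mathsf B&0&1&2&2
\end{array}
\end{equation}
There are $\lfloor N/5\rfloor$ copies of each of $\mathsf A$ and $\mathsf B$, and the remaining $N-2\lfloor N/5\rfloor$ objects are copies of $\mathsf O$.

\begin{theorem}\label{thm:impossible}
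Let $\epsilon_0=10^{-4}$. For each $N\geq100$, let $\mu_N$ be a Pareto optimal and $\epsilon_0$-envy-free mechanism for this economy. Let $\mathcal M_N$ be the set of profiles in which each type has share at least $1/100$ and at which $\mu_N$ is not $\epsilon_0$-incentive compatible.
\begin{enumerate}
\item The profiles in $\mathcal M_N$ have at least $c_0N^2$ distinct count vectors, where $c_0>0$ is an absolute constant. In particular, $\mathcal M_N$ is nonempty.
\item There is $d^*$ with full support such that, when types are drawn independently from $d^*$,
\[
\limsup_{N\to\infty}\frac1N\log\Pr(\prof\in\mathcal M_N)=0.
\]
\end{enumerate}
\end{theorem}

Since $q=4$ in the example, the first part matches the bound in Theorem~\ref{thm:priorfree}(2).

\section{Discussion}\label{sec:discussion}

\subsection{Sampled economies}

Suppose that types are drawn independently from a distribution $d^*$ with full support. Hoeffding's inequality, applied to each subset of $\Theta$, gives
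\[
\Pr\bigl(\norm{d(\prof)-d^*}>\delta\bigr)\leq2^q\exp(-N\delta^2/2).
\]
If the planner knows $d^*$, then by Theorem~\ref{thm:main} the probability that anyone can gain from a false report, even knowing all other reports, is exponentially small in $N$. If she does not know $d^*$, she can take any positive sequence $\omega_N=o(N)$ and apply Theorem~\ref{thm:priorfree} with $\delta_N^2=2(\omega_N+q)/N$. For every $d^*$, the probability is then at most $\exp(-\omega_N)$ for large $N$. By Theorem~\ref{thm:impossible}(2), an exponential rate for every $d^*$ is unattainable. For the same reason, $\delta_N$ cannot be replaced by a positive constant in Theorem~\ref{thm:priorfree}(1), even by one that depends on $d^*$.

\subsection{Pooling cannot be avoided}

In the economy \eqref{eq:example}, suppose that $d\gg0$, $d_1\geq0.47$ and $d_3+d_4\leq0.05$. The proof of Theorem~\ref{thm:impossible} shows that every Pareto optimal and envy-free allocation gives all copies of $\mathsf A$ to type~1. Types 2, 3 and 4 then receive lotteries over $\mathsf O$ and $\mathsf B$, and envy-freeness forces these to coincide. Thus strict envy-freeness fails on an open set of distributions, although no two types have the same preferences.

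\subsection{Full support cannot be dropped}

Add to \eqref{eq:example} an object $\mathsf Z$ and a fifth type, whose utility is $1$ for $\mathsf Z$ and $0$ otherwise. Raise all utilities in \eqref{eq:example} by one, and let the first four types have utility $0$ for $\mathsf Z$. Let the supplies of $\mathsf O,\mathsf A,\mathsf B,\mathsf Z$ be $60,20,20,N-100$. If exactly $N-100$ agents report the fifth type, Pareto optimality gives them $\mathsf Z$, and the others face the economy of Theorem~\ref{thm:impossible} with $100$ agents. So Theorem~\ref{thm:main} fails, even in approximate form, when $d^*$ is the point mass on the fifth type.

\subsection{Scope}

The construction relies on Brouwer's theorem and on compactness. It gives neither explicit values of $\eta$ and $N_0$ nor an efficient algorithm. It also selects the limiting allocation: we do not claim that every efficient and envy-free allocation of a large economy can be approached by mechanisms with the exact properties.

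\section{Proofs}\label{sec:proofs}

\subsection{Integer geometry}

Say that a vector $g$ \df{conforms} to $h$ if every nonzero coordinate of $g$ has the sign of the corresponding coordinate of $h$. By \citet{Graver1975}, there is a finite set $\mathcal G$ of nonzero integer vectors in $\ker A$ such that every integer $h\in\ker A$ is a sum of elements of $\mathcal G$, possibly repeated, that conform to $h$. The intersection of $\ker A$ with a face of an orthant is a rational cone. Hence every real $h\in\ker A$ is a nonnegative combination of elements of $\mathcal G$ that conform to $h$. Set $K=1+\sum_{g\in\mathcal G}\norm g$.

A vector $h$ is a \df{feasible direction} at a point $y$ of a polytope if $y+th$ is in the polytope for small $t>0$. The feasible directions at $y$ form a convex cone.

\begin{lemma}\label{lem:geometry}
\leavevmode
\begin{enumerate}
\item Every $w\in C(n,B)$ is a convex combination of tables $z\in\mathcal Z(n,B)$ with $\norm{z-w}_\infty\leq K$.
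\item If $y$ and $y'$ both lie in $P(b)$, or both lie in $P_N(b)$, then $y'-y$ is a nonnegative combination of elements of $\mathcal G$ that are feasible directions at $y$ in that polytope.
\item Let $b^*=(d^*,\sigma^*)$ with $d^*\gg0$ and $P(b^*)\neq\varnothing$. Along feasible finite economies with $N\to\infty$ and $b\to b^*$, the sets $X_N(b)$ converge to $X(b^*)$ in Hausdorff distance.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among the distributions on $\mathcal Z(n,B)$ with mean $w$, choose one that minimizes $\mathbb E\norm z_2^2$. Let $z,z'$ be in its support, and write $z'-z=\sum_jg^j$ as a sum of conforming elements of $\mathcal G$. The tables $z+g^j$ and $z'-g^j$ lie coordinatewise between $z$ and $z'$, so they are in $\mathcal Z(n,B)$. Moving equal small probabilities from $z,z'$ to these two tables preserves the mean, and changes the objective by a positive multiple of $-\sum_{i\neq j}g^i\cdot g^j$. By minimality and conformity, the $g^j$ have pairwise disjoint supports. Thus $\norm{z'-z}_\infty\leq K$, and averaging over $z'$ proves the claim.

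(2) In $P(b)$, every element of $\mathcal G$ that conforms to $y'-y$ is a feasible direction at $y$. In $P_N(b)$, write $Ny=\mathbb Ez$ and $Ny'=\mathbb Ez'$ for random count tables $z,z'$, and decompose each realization of $z'-z$ into conforming elements $g$. Since $z+g$ is a count table, moving probability from $z$ to $z+g$ shows that $g$ is a feasible direction at $y$.

(3) By the bound of \citet{Hoffman1952}, the Hausdorff distance between nonempty sets $P(b)$ and $P(b^*)$ is at most a constant times $\norm{b-b^*}$. Given $y\in P(b)$, take any $z\in\mathcal Z(n,B)$ and write $Ny-z=\sum_gt_gg$, with $t_g\geq0$ and conforming $g\in\mathcal G$. Then $z+\sum_g\lfloor t_g\rfloor g$ is a count table within $K$ of $Ny$. So $P_N(b)\to P(b^*)$, and we may divide by the type shares because $d^*\gg0$.
\end{proof}

For a nonempty $J\subseteq\Theta$, call a table $h$ a \df{$J$-improvement} if $u_\theta\cdot h_\theta\geq0$ for all $\theta\in J$, with at least one strict inequality. For each $J$ and each subset of $\mathcal G$ whose cone contains a $J$-improvement, fix one such improvement, normalized so that $\norm h=1$. There are finitely many of these. We can therefore choose $c\in(0,M]$ such that
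\begin{enumerate}[label=(\roman*)]
\item $\sum_{\theta\in J}u_\theta\cdot h_\theta\geq c$ for each of the fixed improvements, and
\item every positive difference $u_\theta(s')-u_\theta(s)$ is at least $4c$.
\end{enumerate}
Set $\lambda=c/4$, $L=5M/c$ and $\bar a=L^{q-1}$. These constants depend only on the primitives.

\subsection{Penalized welfare}

Let $\mathcal A\subset[1,\bar a]^\Theta$ be the convex hull of all permutations of the vector $(1,L,\dots,L^{q-1})$. Its elements will be our welfare weights. Fix an economy, large or finite, with $d\gg0$ and a nonempty set $X$ of feasible menus. Define
\[
D(x)=\sum_\theta d_\theta\norm{x_\theta}_2^2+\frac12\sum_{\theta,\tau}d_\theta d_\tau\norm{x_\theta-x_\tau},
\qquad
W_a(x)=\sum_\theta a_\theta d_\theta\,u_\theta\cdot x_\theta-\lambda D(x).
\]
The penalty $D$ is strictly convex, and
\begin{equation}\label{eq:lipschitz}
|D(x)-D(x')|\leq3\sum_\theta d_\theta\norm{x_\theta-x'_\theta}.
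\end{equation}
Hence $W_a$ has a unique maximizer $\xi(a)$ on $X$, and $\xi$ is continuous on $\mathcal A$.

\begin{lemma}\label{lem:optimum}
Let $a\in\mathcal A$ and $x=\xi(a)$, and let $y$ be the mass vector of $x$.
\begin{enumerate}
\item Let $J\neq\varnothing$, and suppose that $a_\theta\geq La_\tau$ whenever $\theta\in J$ and $\tau\notin J$. Then no feasible direction at $y$ is a $J$-improvement. In particular, taking $J=\Theta$, the menu $x$ is Pareto optimal.
\item Let $a_\theta\geq La_\tau$, $s\in\supp x_\theta$ and $s'\in\supp x_\tau$. If the economy is finite, suppose also that $n_\theta x_{\theta s}>K$ or $n_\tau x_{\tau s'}>K$. Then $u_\theta(s)\geq u_\theta(s')$.
\item For every cycle $\theta_1,\dots,\theta_\ell,\theta_{\ell+1}=\theta_1$ of $\ell\geq2$ distinct types,
\[
\sum_{j=1}^\ell\Bigl[a_{\theta_j}u_{\theta_j}\cdot(x_{\theta_{j+1}}-x_{\theta_j})+\lambda d_{\theta_j}\norm{x_{\theta_{j+1}}-x_{\theta_j}}\Bigr]\leq0.
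\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose otherwise. By Lemma~\ref{lem:geometry}(2), the cone generated by the feasible directions in $\mathcal G$ contains a $J$-improvement, and therefore contains one of the fixed improvements $h$. Let $\underline a=\min_{\theta\in J}a_\theta\geq1$. By \eqref{eq:lipschitz}, moving from $y$ to $y+th$ raises $W_a$ by at least
\[
t\bigl(\underline ac-\underline aM/L-3\lambda\bigr)\geq t\underline ac\bigl(1-\tfrac15-\tfrac34\bigr)>0,
\]
a contradiction.

(2) Suppose that $u_\theta(s')>u_\theta(s)$. Let $h$ be the table with $h_{\theta s'}=h_{\tau s}=1$, $h_{\theta s}=h_{\tau s'}=-1$, and zeros elsewhere. In a large economy, $h$ is a feasible direction. In a finite economy, decompose $Ny$ as in Lemma~\ref{lem:geometry}(1). One of the entries $z_{\theta s}$, $z_{\tau s'}$ is positive in every table of the decomposition, and the other is positive in some table $z$. Then $z+h$ is a count table, so $h$ is again a feasible direction. Moving to $y+th$ raises $W_a$ by at least $t(4ca_\theta-Ma_\tau-12\lambda)\geq ta_\theta c(4-\frac15-3)>0$, a contradiction.

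(3) For small $t>0$, replace each $y_{\theta_j}$ by $y_{\theta_j}+t(x_{\theta_{j+1}}-x_{\theta_j})$. The result is feasible (EEV, Lemma~9). In a finite economy it is obtained by drawing, with probability $Nt$, one agent of each type in the cycle and passing their bundles around the cycle. The new menu is $x^t_\theta=\sum_\kappa T_{\theta\kappa}x_\kappa$, where $T$ is the stochastic matrix whose only nonzero off-diagonal entries are $T_{\theta_j\theta_{j+1}}=t/d_{\theta_j}$. Note that $\sum_\theta d_\theta T_{\theta\kappa}=d_\kappa$. By Jensen's inequality, the first term of $D$ does not increase. The second term at $x^t$ is at most
\begin{multline*}
\frac12\sum_{\theta\neq\tau}d_\theta d_\tau\sum_{\kappa,\kappa'}T_{\theta\kappa}T_{\tau\kappa'}\norm{x_\kappa-x_{\kappa'}}\\
=\frac12\sum_{\kappa,\kappa'}d_\kappa d_{\kappa'}\norm{x_\kappa-x_{\kappa'}}-\sum_jt(d_{\theta_j}-t)\norm{x_{\theta_{j+1}}-x_{\theta_j}},
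\end{multline*}
where the equality follows by adding and subtracting the terms with $\theta=\tau$. Divide the inequality $W_a(x^t)-W_a(x)\leq0$ by $t$, and let $t\to0$.
\end{proof}

\subsection{A stable target}

Fix $b^*=(d^*,\sigma^*)$ with $d^*\gg0$ and $P(b^*)\neq\varnothing$. Set
\[
\alpha=\tfrac12\min_\theta d^*_\theta,\qquad\gamma=\frac{\lambda\alpha}{2\bar a}.
\]
The goal of this subsection is the following result.

\begin{proposition}\label{prop:target}
There is an envy-free menu $x^*\in X(b^*)$ with the following property. Write $v_\theta=u_\theta\cdot x^*_\theta$, and call an ordered pair $(\theta,\tau)$ \df{tight} if $u_\theta\cdot x^*_\tau=v_\theta$. For every $\epsilon>0$ there are $\rho\in(0,\alpha]$ and $N_1$ such that every feasible finite economy $(N,b)$ with $N\geq N_1$, $\norm{d-d^*}\leq\rho$ and $\norm{\sigma-\sigma^*}\leq\rho$ has a Pareto optimal menu $x\in X_N(b)$ with $\dist(x,x^*)\leq\epsilon$, at which each tight pair satisfies at least one of the following:
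\begin{enumerate}
\item[(M)] $x^*_\theta=x^*_\tau$ and $u_\theta\cdot(x_\theta-x_\tau)\geq\gamma\norm{x_\theta-x_\tau}$;
\item[(S)] $u_\theta(s)\geq v_\theta\geq u_\theta(s')$ for all $s\in\supp x_\theta$ and $s'\in\supp x_\tau$.
\end{enumerate}
\end{proposition}

Condition (M) is the proportional margin described in the Introduction. Condition (S) separates the two supports by a utility level that does not depend on the finite economy.

For any menu $x$, give the edge from $\theta$ to $\tau$ the weight
\[
e_{\theta\tau}(x)=\min_{t\in\{1,\bar a\}}t\,u_\theta\cdot(x_\tau-x_\theta)+\lambda\alpha\norm{x_\tau-x_\theta}.
\]
Let $f_\theta(x)$ be the largest total weight of a simple path that starts at $\theta$, including the path with no edges. Each $f_\theta$ is continuous and semialgebraic, and is the same function in all economies. Suppose that $x=\xi(a)$ in an economy whose type shares are all at least $\alpha$. By Lemma~\ref{lem:optimum}(3), no cycle has positive weight, and hence
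\begin{equation}\label{eq:potential}
f_\theta(x)\geq e_{\theta\tau}(x)+f_\tau(x)\qquad(\theta,\tau\in\Theta).
\end{equation}
In particular, $x_\theta=x_\tau$ implies $f_\theta(x)=f_\tau(x)$.

Let $\Phi$ be the vector space of polynomials on $\R^\bun$ of degree at most $q-1$. Given $\phi\in\Phi$, define the \df{score} of type $\theta$ by
\[
\psi_\theta(x)=f_\theta(x)+\phi(x_\theta).
\]
We say that $a\in\mathcal A$ is \df{balanced} if it maximizes $a'\cdot\psi(\xi(a))$ over $a'\in\mathcal A$. Equivalently, $a$ is a fixed point of the continuous map
\[
\Psi(a)=\proj_{\mathcal A}\bigl(a+\psi(\xi(a))\bigr),
\]
where the projection is Euclidean. If $a$ is balanced and $x=\xi(a)$, then
\begin{equation}\label{eq:priority}
\psi_\theta(x)>\psi_\tau(x)\quad\Longrightarrow\quad a_\theta\geq La_\tau.
\end{equation}
Indeed, the inequality on the right holds at every permutation of $(1,L,\dots,L^{q-1})$ that maximizes $a'\cdot\psi(x)$, and $a$ is a convex combination of these.

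The term $\phi$ makes the balanced menus isolated. Since it depends on a type only through that type's lottery, the margin can absorb it.

\begin{lemma}\label{lem:dichotomy}
Suppose that $\phi$ is $(\lambda\alpha/2)$-Lipschitz on $\Delta(\bun)$. In an economy whose type shares are all at least $\alpha$, let $a$ be balanced and $x=\xi(a)$. Then, for all $\theta$ and $\tau$,
\[
a_\theta\geq La_\tau\qquad\text{or}\qquad u_\theta\cdot(x_\theta-x_\tau)\geq\gamma\norm{x_\theta-x_\tau}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:priority}, we may assume that $\psi_\theta(x)\leq\psi_\tau(x)$. Then \eqref{eq:potential} gives, for some $t\in\{1,\bar a\}$,
\[
0\geq\psi_\theta(x)-\psi_\tau(x)\geq t\,u_\theta\cdot(x_\tau-x_\theta)+\frac{\lambda\alpha}2\norm{x_\tau-x_\theta}.
\]
Dividing by $t\leq\bar a$ yields the second alternative.
\end{proof}

We need some standard facts about semialgebraic sets \citep[Chapters~2 and~4]{vandenDries1998}. Sets defined by first-order formulas in polynomial inequalities are semialgebraic. Injective semialgebraic maps preserve dimension, and infinite semialgebraic sets have positive dimension. Finally, if $Z\subseteq\R^i\times\R^j$ is semialgebraic, then so is the set $Y\subseteq\R^i$ of points over which the fiber of $Z$ has a given dimension $\ell\geq0$, and the part of $Z$ over $Y$ has dimension $\dim Y+\ell$.

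\begin{lemma}\label{lem:finite}
In the large economy $b^*$, the set $\{\xi(a):a\text{ is balanced}\}$ is finite for almost every $\phi\in\Phi$.
\end{lemma}

\begin{proof}
The \df{pools} of a menu are the classes of types that receive the same lottery. A \df{pattern} consists of a partition of $\Theta$ into $p$ pools, a support $S_G\subseteq\bun$ for each pool $G$, and an ordered partition of $\Theta$ into \df{tiers} $T_1,\dots,T_\ell$, each a union of pools. For a given pattern, let $E$ be the set of menus $x$ that have exactly these pools and supports, and that equal $\xi(a)$ for some $a\in\mathcal A$ with $a_\theta\geq La_\tau$ whenever $\theta$ is in an earlier tier than $\tau$. The set $E$ is semialgebraic and does not depend on $\phi$. Let
\[
Z=\{(x,\phi)\in E\times\Phi:\ f_\theta(x)+\phi(x_\theta)\text{ is constant in $\theta$ on each tier}\}.
\]
If $a$ is balanced for $\phi$, then $(\xi(a),\phi)\in Z$ for some pattern: take as tiers the level sets of the score, in decreasing order, and use \eqref{eq:priority}. There are finitely many patterns. It is therefore enough to fix one with $E\neq\varnothing$, and to show that the fiber of $Z$ over almost every $\phi$ is finite.

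We claim that
\begin{equation}\label{eq:dimension}
\dim E\leq p-\ell.
\end{equation}
Let $U(x)=(u_\theta\cdot x_\theta)_\theta$. The map $U$ is injective on $E$, because $\xi(a)$ is the unique minimizer of $D$ among feasible menus with the utility vector $U(\xi(a))$. Let $V$ be the linear space of tables $h$ such that $(d^*_\theta h_\theta)_\theta\in\ker A$ and, on each pool $G$, the rows $h_\theta$ are equal and supported on $S_G$. Fix $x\in E$. Then $E\subseteq x+V$, so it suffices to prove that $\dim U(V)\leq p-\ell$. Note that, for $h\in V$, both $x+th$ and $x-th$ are feasible for small $t$.

Let $h\in V$, and let $\theta,\tau$ be in the same pool. Then $u_\theta\cdot h_\theta$ and $u_\tau\cdot h_\tau$ are both positive, both zero, or both negative. Otherwise, transferring a small multiple of $\pm h_\theta$ between the mass vectors of the two types would be a feasible Pareto improvement on $x$.

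Now mark one pool in each tier, and choose a representative type from each of the $p-\ell$ unmarked pools. Suppose that $U(h)$ vanishes at all representatives. Then it vanishes on all unmarked pools. If $U(h)\neq0$, let $T_j$ be the first tier on which it is nonzero, and let $J=T_1\cup\dots\cup T_j$. On $J$, the vector $U(h)$ is zero except on one pool, where it has a constant sign. So one of the feasible directions $\pm(d^*_\theta h_\theta)_\theta$ is a $J$-improvement, contrary to Lemma~\ref{lem:optimum}(1). Thus an element of $U(V)$ is determined by $p-\ell$ of its coordinates, which proves \eqref{eq:dimension}.

Polynomials in $\Phi$ can take arbitrary values at any $p\leq q$ distinct points, and $f(x)$ is constant on pools for $x\in E$. Hence the fiber of $Z$ over each $x\in E$ is an affine subspace of $\Phi$ of codimension $p-\ell$. By \eqref{eq:dimension}, $\dim Z\leq\dim\Phi$. It follows that the set of $\phi$ with an infinite fiber has dimension less than $\dim\Phi$, and so has measure zero.
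\end{proof}

From now on, fix a $\phi$ that satisfies the conclusion of Lemma~\ref{lem:finite} and is small enough for Lemma~\ref{lem:dichotomy} to apply. We write $\xi$ and $\Psi$ for the maps of the large economy $b^*$, and $\xi_{N,b}$ and $\Psi_{N,b}$ for those of a finite economy.

\begin{lemma}\label{lem:essential}
There is a balanced $a^*$ in the large economy such that $x^*=\xi(a^*)$ has the following property. For every $\epsilon>0$, each continuous map $\Psi':\mathcal A\to\mathcal A$ that is sufficiently close to $\Psi$ in the uniform norm has a fixed point $a$ with $\dist(\xi(a),x^*)<\epsilon$.
\end{lemma}

\begin{proof}
Let $x^1,\dots,x^\ell$ be the distinct menus at the fixed points of $\Psi$, and suppose that none has the property. Then there is $\epsilon>0$ such that the sets $O_j=\{a:\dist(\xi(a),x^j)<\epsilon\}$ are disjoint and, for each $j$, there are continuous maps $\Psi_j:\mathcal A\to\mathcal A$, arbitrarily close to $\Psi$, with no fixed point in $O_j$. Let $O'_j$ be defined like $O_j$, with $\epsilon/2$ in place of $\epsilon$. By compactness, there is $\delta>0$ with $\norm{\Psi(a)-a}>\delta$ outside $\bigcup_jO'_j$. Choose each $\Psi_j$ within $\delta$ of $\Psi$, and choose continuous functions $\chi_j:\mathcal A\to[0,1]$ that equal one on $O'_j$ and zero outside $O_j$. The map
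\[
\Psi+\sum_j\chi_j(\Psi_j-\Psi)
\]
is continuous and takes $\mathcal A$ into itself. It equals $\Psi_j$ on $O'_j$ and is everywhere within $\delta$ of $\Psi$. It therefore has no fixed point, contrary to Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:target}]
Take $x^*$ from Lemma~\ref{lem:essential}. It is envy-free by Lemma~\ref{lem:dichotomy} and Lemma~\ref{lem:optimum}(2). We may assume that $\epsilon$ is at most half the smallest positive entry of $x^*$, and that
\begin{equation}\label{eq:eps-small}
2(M+\gamma)\epsilon<\gamma\norm{x^*_\theta-x^*_\tau}\qquad\text{whenever }x^*_\theta\neq x^*_\tau.
\end{equation}

Suppose that $N\to\infty$, $b\to b^*$ and $a'\to a$. By Lemma~\ref{lem:geometry}(3), every limit point of $\xi_{N,b}(a')$ lies in $X(b^*)$ and maximizes the large-economy objective $W_a$ there, so it equals $\xi(a)$. Since $\mathcal A$ is compact, $\xi_{N,b}\to\xi$ uniformly, and hence $\Psi_{N,b}\to\Psi$ uniformly. Apply Lemma~\ref{lem:essential} with $\epsilon/2$. For suitable $\rho\leq\alpha$ and $N_1$, each finite economy in the statement has a balanced $a$ such that $x=\xi_{N,b}(a)$ is within $\epsilon$ of $x^*$. All type shares in these economies are at least $\alpha$. We take $N_1$ large enough that $\alpha\epsilon N_1>K$. The menu $x$ is Pareto optimal by Lemma~\ref{lem:optimum}(1).

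Let $(\theta,\tau)$ be tight, and apply Lemma~\ref{lem:dichotomy}. If its second alternative holds, then
\[
2M\epsilon\geq u_\theta\cdot(x_\theta-x_\tau)\geq\gamma\bigl(\norm{x^*_\theta-x^*_\tau}-2\epsilon\bigr).
\]
By \eqref{eq:eps-small}, $x^*_\theta=x^*_\tau$, and (M) holds.

Suppose instead that $a_\theta\geq La_\tau$. For each type $\kappa$ and each $s\in\supp x^*_\kappa$, we have $n_\kappa x_{\kappa s}\geq\alpha N\epsilon>K$. Lemma~\ref{lem:optimum}(2) therefore gives $u_\theta(s)\geq u_\theta(s')$ for all $s\in\supp x_\theta$ and $s'\in\supp x^*_\tau$. Averaging over $s'$ yields $u_\theta(s)\geq u_\theta\cdot x^*_\tau=v_\theta$. It also gives $u_\theta(s)\geq u_\theta(s')$ for all $s\in\supp x^*_\theta$ and $s'\in\supp x_\tau$, and averaging over $s$ yields $v_\theta\geq u_\theta(s')$. This is (S).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first treat supplies near a fixed $\sigma^*$, keeping the notation of Proposition~\ref{prop:target}. From now on, the pools are those of $x^*$. For each pool $G$, choose an \df{anchor} $s_G$: a bundle to which the pool's lottery gives probability at least $1/m$. For a table $w$, define the pooled table $\Sigma w$ by $(\Sigma w)_{Gs}=\sum_{\theta\in G}w_{\theta s}$. Two count vectors are \df{equivalent} if they have the same total in every pool.

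The next lemma shows that, when the anchors are plentiful, indivisibility places no constraint on redistribution within pools.

\begin{lemma}\label{lem:lifting}
Let $n$ and $n'$ be equivalent, and let $w'\in C(n',B)$. Let $w\geq0$ be a table with row sums $n$ such that $\Sigma w=\Sigma w'$ and $w_{\theta s_G}\geq mqK$ for all pools $G$ and all $\theta\in G$. Then $w\in C(n,B)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geometry}(1), $w'=\mathbb Ez'$ for a random $z'\in\mathcal Z(n',B)$ with $\norm{z'-w'}_\infty\leq K$. Let $\zeta=\Sigma z'$, so that $\mathbb E\zeta=\Sigma w$ and $\norm{\zeta-\Sigma w}_\infty\leq qK$. For $\theta\in G$, define
\[
w^\zeta_{\theta s}=\frac{\zeta_{Gs}}{(\Sigma w)_{Gs}}\,w_{\theta s}\quad(s\neq s_G),\qquad
w^\zeta_{\theta s_G}=n_\theta-\sum_{s\neq s_G}w^\zeta_{\theta s}.
\]
If a denominator is zero, then $\zeta_{Gs}=w_{\theta s}=0$, and we set $w^\zeta_{\theta s}=0$. Each entry with $s\neq s_G$ is within $qK$ of $w_{\theta s}$, so the anchor entries are nonnegative. Moreover, $w^\zeta$ has row sums $n$, and $\Sigma w^\zeta=\zeta$. Thus the block of each pool has integer row and column sums. By the integrality of transportation polytopes, $w^\zeta$ is a convex combination of nonnegative integer tables with row sums $n$ and pooled table $\zeta$. These use the same resources as $z'$, so they are in $\mathcal Z(n,B)$. Finally, $\mathbb Ew^\zeta=w$.
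\end{proof}

\subsubsection*{Definition of the mechanism}
Choose $\epsilon>0$ such that
\begin{equation}\label{eq:eps}
\epsilon\leq\frac1{6m},\qquad\epsilon\leq\frac\gamma{4M},\qquad
6M\epsilon\leq v_\theta-u_\theta\cdot x^*_\tau\ \text{ for all pairs that are not tight}.
\end{equation}
Take $\rho$ and $N_1$ from Proposition~\ref{prop:target}, and reduce $\rho$ so that $\rho\leq\alpha\epsilon/2$. Let $\eta=\rho/3$, and choose $N_0\geq N_1$ with $\eta N_0\geq1$ and $\alpha N_0/(2m)>mqK$.

Fix a feasible pair with $N\geq N_0$ and $\norm{B/N-\sigma^*}\leq\rho$. Let $\mathcal N$ be the set of count vectors with $\norm{n/N-d^*}\leq\rho$. In each equivalence class of $\mathcal N$, choose one count vector $\bar n$, together with a menu $\bar x$ for it as in Proposition~\ref{prop:target}. We call $\bar x$ the \df{base menu} of the class. For $n\in\mathcal N$ in that class and $\theta\in G$, define
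\begin{equation}\label{eq:rescale}
x_{\theta s}(n)=\beta_{Gs}(n)\,\bar x_{\theta s},\qquad
\beta_{Gs}(n)=\frac{\sum_{\kappa\in G}\bar n_\kappa\bar x_{\kappa s}}{\sum_{\kappa\in G}n_\kappa\bar x_{\kappa s}}\qquad(s\neq s_G),
\end{equation}
with the convention $0/0=1$, and put the remaining probability on $s_G$. When the reported count vector $n$ is in $\mathcal N$, the mechanism implements the menu $x(n)$. At all other profiles, and for all feasible pairs with $N<N_0$, it selects an allocation from Lemma~\ref{lem:EEV}(2).

We have $|\bar n_\kappa-n_\kappa|\leq2\rho N\leq\epsilon n_\kappa$, and so $|\beta_{Gs}(n)-1|\leq\epsilon$. A vector whose entries sum to zero has norm at most twice the norm of its non-anchor entries. Hence, for $\theta,\tau$ in the same pool,
\begin{align}
\norm{x_\theta(n)-\bar x_\theta}&\leq2\epsilon,\label{eq:close}\\
\norm{(x_\theta(n)-x_\tau(n))-(\bar x_\theta-\bar x_\tau)}&\leq2\epsilon\norm{\bar x_\theta-\bar x_\tau}.\label{eq:relative}
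\end{align}
It follows that $\dist(x(n),x^*)\leq3\epsilon$, and that both $x(n)$ and $\bar x$ give each type its anchor with probability at least $1/(2m)$. Thus $x(n)$ is a menu, and $\supp x_\theta(n)=\supp\bar x_\theta$ for every $\theta$.

\subsubsection*{Feasibility and Pareto optimality}
Let $w=(n_\theta x_\theta(n))_\theta$ and $\bar w=(\bar n_\theta\bar x_\theta)_\theta$. By \eqref{eq:rescale} and the equivalence of $n$ and $\bar n$, we have $\Sigma w=\Sigma\bar w$. The anchor entries of both tables exceed $mqK$. Lemma~\ref{lem:lifting} gives $w\in C(n,B)$, so $x(n)$ can be implemented.

Suppose that $w+h\in C(n,B)$ for some $\Theta$-improvement $h$. The tables $w$ and $\bar w$ have the same support. So, for small $t>0$, the table $\bar w+th$ is nonnegative, has row sums $\bar n$, and has anchor entries above $mqK$. Also, $\Sigma(\bar w+th)=\Sigma(w+th)$ and $w+th\in C(n,B)$. By Lemma~\ref{lem:lifting}, $\bar w+th\in C(\bar n,B)$. This contradicts the Pareto optimality of $\bar x$.

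\subsubsection*{Envy}
Let $n,n'\in\mathcal N$. We claim that
\begin{equation}\label{eq:cross}
u_\theta\cdot x_\theta(n)\geq u_\theta\cdot x_\tau(n')
\end{equation}
if $(\theta,\tau)$ is not tight, or if it satisfies (S) at the base menus of both $n$ and $n'$. In the first case this follows from \eqref{eq:eps}, since both menus are within $3\epsilon$ of $x^*$. In the second case the supports are those of the base menus, so the left side is at least $v_\theta$ and the right side is at most $v_\theta$. A tight pair in different pools satisfies (S) at every base menu. Thus \eqref{eq:cross} always holds when $\theta$ and $\tau$ are in different pools.

If instead $(\theta,\tau)$ satisfies (M) at the base menu $\bar x$ of $n$, then \eqref{eq:relative} and \eqref{eq:eps} give
\begin{equation}\label{eq:margin}
u_\theta\cdot(x_\theta(n)-x_\tau(n))\geq(\gamma-2M\epsilon)\norm{\bar x_\theta-\bar x_\tau}\geq\frac\gamma2\norm{\bar x_\theta-\bar x_\tau}.
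\end{equation}
Together, \eqref{eq:margin} and the case $n'=n$ of \eqref{eq:cross} show that $x(n)$ is envy-free.

\subsubsection*{Incentives}
Let the true count vector $n$ satisfy $\norm{n/N-d^*}\leq\eta$. Let $I$ be a coalition of at most $\eta N$ agents, in which member $i$ has type $\theta_i$ and reports $\tau_i$. The reported count vector $n'$ satisfies $\norm{n'-n}\leq2\eta N$, so $n'\in\mathcal N$. We find a member who does not gain. Since $\eta N\geq1$, this covers individual deviations.

If some member reports a type outside her own pool, she does not gain, by \eqref{eq:cross}. Otherwise $n$ and $n'$ are equivalent and have the same base menu $\bar x$. Choose a member for whom $\norm{\bar x_{\theta_i}-\bar x_{\tau_i}}$ is largest. Denote her type by $\theta$, her report by $\tau$, her pool by $G$, and this largest distance by $\omega$. The pair $(\theta,\tau)$ is tight. If it satisfies (S) at $\bar x$, she does not gain, again by \eqref{eq:cross}. So assume that it satisfies (M).

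For $s\neq s_G$ with $\bar x_{\tau s}>0$, equation \eqref{eq:rescale} gives
\begin{align*}
|x_{\tau s}(n')-x_{\tau s}(n)|
&=\beta_{Gs}(n)\,\frac{\bar x_{\tau s}}{\sum_{\kappa\in G}n'_\kappa\bar x_{\kappa s}}\,\Bigl|\sum_{\kappa\in G}(n_\kappa-n'_\kappa)\bar x_{\kappa s}\Bigr|\\
&\leq\frac2{n'_\tau}\Bigl|\sum_{i\in I:\,\theta_i\in G}(\bar x_{\theta_is}-\bar x_{\tau_is})\Bigr|.
\end{align*}
If $\bar x_{\tau s}=0$, the left side is zero. Sum over $s\neq s_G$, double to account for the anchor, and use $n'_\tau\geq\alpha N$. We obtain
\[
\norm{x_\tau(n')-x_\tau(n)}\leq\frac{4|I|\,\omega}{\alpha N}\leq\frac{4\eta}\alpha\,\omega\leq\epsilon\omega.
\]
By \eqref{eq:margin} and \eqref{eq:eps}, her gain is
\[
u_\theta\cdot(x_\tau(n')-x_\tau(n))-u_\theta\cdot(x_\theta(n)-x_\tau(n))\leq M\epsilon\omega-\frac\gamma2\,\omega\leq0.
\]

\subsubsection*{Arbitrary supplies}
For every feasible pair, $B/N$ lies in the compact set $\conv\{R_s:s\in\bun\}$, and $P(d^*,\sigma^*)\neq\varnothing$ for each $\sigma^*$ in this set. Cover the set by finitely many open balls with centers $\sigma^*$ and radii $\rho=\rho(\sigma^*)$ as above. For each $(N,B)$, use the mechanism of a ball that contains $B/N$. The theorem holds with the smallest of the corresponding values of $\eta$ and the largest of the values of $N_0$.\qed

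\subsection{Proof of Theorem~\ref{thm:priorfree}}

Replacing $\delta_N$ by $\max\{\delta_N,1/N\}$ only strengthens the statement, so assume that $\delta_N\geq1/N$. Identify a distribution with its first $q-1$ coordinates, and let $\Omega\subset\R^{q-1}$ be the open set of distributions with full support. Distances between distributions are still computed from all $q$ coordinates. For $d\in\Omega$, let $\eta(d)$ and $N_0(d)$ be the constants given by Theorem~\ref{thm:main}.

Consider dyadic cubes of side at most one, each a product of intervals that are closed on the left and open on the right. Call such a cube $Q$ \df{good} if its closure is contained in $\{d\in\Omega:\norm{d-d^Q}<\eta(d^Q)\}$ for some $d^Q\in\Omega$. Each point of $\Omega$ has a neighborhood such that all sufficiently small cubes meeting it are good. Hence the maximal good cubes partition $\Omega$, and each compact subset of $\Omega$ meets only finitely many of them. For each maximal good cube $Q$, fix $d^Q$, and let $\mu^Q_{N,B}$ be the mechanisms of Theorem~\ref{thm:main} for $d^Q$.

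Given reports $r$, set $\mu_{N,B}(r)=\mu^Q_{N,B}(r)$ if the shifted point $d(r)+3\delta_N\one\in\R^{q-1}$ lies in the maximal good cube $Q$. If the shifted point is outside $\Omega$, select an allocation from Lemma~\ref{lem:EEV}(2). Every outcome is Pareto optimal and envy-free, and treats equal types equally.

For part (1), let $Q$ be the maximal good cube that contains $d^*$. Suppose that $\norm{d(\prof)-d^*}\leq\delta_N$, and that $r$ differs from $\prof$ for at most $\delta_NN$ agents. Then $\norm{d(r)-d^*}\leq3\delta_N$, so the shifted point of $r$ lies in $d^*+[0,6\delta_N]^{q-1}$. For large $N$ this box is contained in $Q$, because the intervals that define $Q$ are open on the right. Thus $\mu_{N,B}$ agrees with $\mu^Q_{N,B}$ at $\prof$ and at every such $r$. For large $N$ we also have $N\geq N_0(d^Q)$, $\delta_N\leq\eta(d^Q)$ and $\norm{d(\prof)-d^Q}\leq\eta(d^Q)$. Theorem~\ref{thm:main} applies.

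For part (2), note that for large $N$ the shifted points of the profiles in question lie in a fixed compact subset of $\Omega$, and so in a fixed finite family of maximal good cubes. If the shifted point of $\prof$ is in one of these cubes $Q$, then $\norm{d(\prof)-d^Q}\leq\eta(d^Q)$ once $N$ is large. A unilateral deviation changes each coordinate by at most $1/N$. So, for large $N$, the mechanism is incentive compatible at $\prof$ unless the shifted point is within $1/N$ of one of the finitely many coordinate hyperplanes that bound these cubes. Each hyperplane accounts for at most $3(N+1)^{q-2}$ count vectors.\qed

\subsection{Proof of Theorem~\ref{thm:impossible}}

Fix $N\geq100$, and let $\sigma=\lfloor N/5\rfloor/N\in[1/10,1/5]$. At a given outcome, write $\sigma\mathsf a_i$ and $\sigma\mathsf b_i$ for the probabilities that agent $i$ receives $\mathsf A$ and $\mathsf B$. Then $\sum_i\mathsf a_i=\sum_i\mathsf b_i=N$. The utility that type $\theta$ assigns to the lottery of agent $i$ is $3-\sigma\ell_\theta(i)$, where
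\[
\ell_1(i)=\mathsf a_i+3\mathsf b_i,\quad\ell_2(i)=\mathsf a_i+2\mathsf b_i,\quad\ell_3(i)=2\mathsf a_i+\mathsf b_i,\quad\ell_4(i)=3\mathsf a_i+\mathsf b_i.
\]
With $\nu=10^{-3}$, the $\epsilon_0$-envy-freeness of $\mu_N$ implies
\begin{equation}\label{eq:loss-envy}
\ell_{\theta_i}(i)\leq\ell_{\theta_i}(j)+\nu\qquad\text{for all }i,j.
\end{equation}
Averaging over $j$ gives $\mathsf a_i+\mathsf b_i\leq4+\nu$, so every agent receives $\mathsf O$ with positive probability.

Call a profile \df{left} if its outcome gives all copies of $\mathsf A$ to agents of type~1, and \df{right} if it gives all copies of $\mathsf B$ to agents of type~4. A profile in which all types are present cannot be both. If it were, agents of type~2 would receive $\mathsf O$ for sure, while some agent of type~1 would have $\ell_1(i)\geq1$, contrary to \eqref{eq:loss-envy}.

\subsubsection*{Bounds on the two kinds of outcome}
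Consider profiles with $d\gg0$ and $d_1\geq0.47$. At a left profile, compare an agent $i$ of type~2 with all agents who are not of type~1. Averaging \eqref{eq:loss-envy} over them gives
\begin{equation}\label{eq:left}
\ell_4(i)=\mathsf b_i\leq\frac1{1-d_1}+\nu\qquad(\theta_i=2).
\end{equation}

At a profile that is not left, some agent $j$ who is not of type~1 has $\mathsf a_j>0$. Then no agent $i$ of type~1 has $\mathsf b_i>0$. Otherwise $i$ could give $j$ a small probability $t$ of $\mathsf B$ and $t$ of $\mathsf O$, in return for $2t$ of $\mathsf A$. This benefits $i$, does not harm $j$, and is feasible by the Birkhoff--von Neumann theorem. It would contradict Pareto optimality.

Still at a profile that is not left, fix an agent $i$ of type~4. Averaging \eqref{eq:loss-envy} over the agents of type~1 shows that
\begin{equation}\label{eq:upper}
\ell_4(i)\leq\frac3{d_1}+\nu,
\end{equation}
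and that $\mathsf b_j\leq1/(2d_1)+\nu$ for each agent $j$ of type~2. Each agent $j$ of type 3 or 4 has $\mathsf b_j\leq\ell_{\theta_j}(j)\leq\ell_{\theta_j}(i)+\nu\leq\ell_4(i)+\nu$. Summing over the agents who receive $\mathsf B$, we obtain
\begin{equation}\label{eq:lower}
(d_3+d_4)\,\ell_4(i)\geq1-\frac{d_2}{2d_1}-\nu.
\end{equation}

This has two consequences. First, if $d_3+d_4\leq0.05$, then \eqref{eq:lower} and $d_2\leq0.53$ give $\ell_4(i)>8$, whereas \eqref{eq:upper} gives $\ell_4(i)<7$. So \emph{every profile with $d_3+d_4\leq0.05$ is left}. Second, suppose that $d_2\geq0.01$. Subtracting $(d_3+d_4)/(1-d_1)=1-d_2/(1-d_1)$ from both sides of \eqref{eq:lower} gives
\[
(d_3+d_4)\Bigl(\ell_4(i)-\frac1{1-d_1}\Bigr)\geq d_2\Bigl(\frac1{1-d_1}-\frac1{2d_1}\Bigr)-\nu\geq0.01\cdot0.82-\nu>0.007.
\]
Thus $\ell_4(i)>1/(1-d_1)+0.007$. If agent $i$ can produce a left profile by reporting type~2, then $d_1$ is unchanged, and \eqref{eq:left} shows that \emph{she gains more than $0.006\,\sigma>\epsilon_0$}.

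\subsubsection*{A profitable jump}
Call a count vector \df{central} if $d_1,d_4\geq0.47$ and $d_2,d_3\in[0.01,0.03]$. Central count vectors exist for every $N\geq100$, and there are at least $c_1N^3$ of them for an absolute constant $c_1>0$.

From a profile with a central count vector, form two paths. On the first, change agents of type~4 into type~2, one at a time, until $\lceil N/100\rceil$ agents of type~4 remain. On the second, change agents of type~1 into type~3 in the same way. All shares stay at least $1/100$. The first path ends with $d_3+d_4\leq0.05$, and hence at a left profile. If the initial profile is not left, then some step leads from a profile that is not left to one that is, and the earlier of these two profiles is in $\mathcal M_N$. The economy is unchanged when we exchange $\mathsf A$ with $\mathsf B$, type~1 with type~4, and type~2 with type~3. So, if the initial profile is not right, the second path meets $\mathcal M_N$. Since the initial profile is not both left and right, one of the two paths meets $\mathcal M_N$.

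Let $p_N(n)$ be the fraction of the profiles with count vector $n$ that lie in $\mathcal M_N$. Fix a central count vector, and choose the initial profile and the order of the changes uniformly at random. Each profile on either path is then uniform among those with its count vector. It follows that
\begin{equation}\label{eq:paths}
\sum_np_N(n)\geq1,
\end{equation}
where the sum is over the at most $2N$ count vectors on the two paths. Each count vector lies on the paths of at most $2N$ central count vectors. Hence $p_N(n)>0$ for at least $c_1N^2/2$ count vectors, which proves part~(1).

By \eqref{eq:paths}, for each $N$ there is a count vector $n^N$, with all shares at least $1/100$, such that $p_N(n^N)\geq1/(2N)$. Along a subsequence, $n^N/N$ converges to some $d^*$ with full support. Under independent draws from $d^*$, the count vector $n^N$ has probability at least $(N+1)^{-4}\exp(-N\,\mathrm{KL}(n^N/N\,\|\,d^*))$, where $\mathrm{KL}$ is relative entropy \citep[Theorem~11.1.4]{CoverThomas2006}. Conditional on the count vector, the profile is uniform. The relative entropy tends to zero along the subsequence, so $\Pr(\prof\in\mathcal M_N)\geq\exp(-o(N))$ along it. This proves part~(2).\qed

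\begin{thebibliography}{99}

\bibitem[Aragones(1995)]{Aragones1995}
E.~Aragones. A derivation of the money Rawlsian solution. \emph{Social Choice and Welfare}, 12:267--276, 1995.

\bibitem[Azevedo and Budish(2019)]{AzevedoBudish2019}
E.~M. Azevedo and E.~Budish. Strategy-proofness in the large. \emph{Review of Economic Studies}, 86:81--116, 2019.

\bibitem[Blume and Zame(1994)]{BlumeZame1994}
L.~E. Blume and W.~R. Zame. The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica}, 62:783--794, 1994.

\bibitem[Bogomolnaia et~al.(2019)Bogomolnaia, Moulin, Sandomirskiy, and Yanovskaya]{BMSY2019}
A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya. Dividing bads under additive utilities. \emph{Social Choice and Welfare}, 52:395--417, 2019.

\bibitem[Boukouras and Koufopoulos(2017)]{BoukourasKoufopoulos2017}
A.~Boukouras and K.~Koufopoulos. Efficient allocations in economies with asymmetric information when the realized frequency of types is common knowledge. \emph{Economic Theory}, 64:75--98, 2017.

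\bibitem[Citanna and Tvede(2026)]{CitannaTvede2026}
A.~Citanna and M.~Tvede. Working paper, 2026. Cited as described in Section~2 of Echenique, Erlanson, and Vakarova (2026).

\bibitem[Cole and Tao(2021)]{ColeTao2021}
R.~Cole and Y.~Tao. On the existence of Pareto efficient and envy-free allocations. \emph{Journal of Economic Theory}, 193:105207, 2021.

\bibitem[Cook et~al.(1986)Cook, Gerards, Schrijver, and Tardos]{CookEtAl1986}
W.~Cook, A.~M.~H. Gerards, A.~Schrijver, and \'E.~Tardos. Sensitivity theorems in integer linear programming. \emph{Mathematical Programming}, 34:251--264, 1986.

\bibitem[Cover and Thomas(2006)]{CoverThomas2006}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[Echenique et~al.(2026)Echenique, Erlanson, and Vakarova]{EEV2026}
F.~Echenique, A.~Erlanson, and A.~Vakarova. Fairness and incentives in combinatorial assignment. arXiv:2611.31557, 2026.

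\bibitem[Graver(1975)]{Graver1975}
J.~E. Graver. On the foundations of linear and integer linear programming I. \emph{Mathematical Programming}, 9:207--226, 1975.

\bibitem[Gul and Postlewaite(1992)]{GulPostlewaite1992}
F.~Gul and A.~Postlewaite. Asymptotic efficiency in large exchange economies with asymmetric information. \emph{Econometrica}, 60:1273--1292, 1992.

\bibitem[Halpern and Shah(2019)]{HalpernShah2019}
D.~Halpern and N.~Shah. Fair division with subsidy. In \emph{Proceedings of the 12th International Symposium on Algorithmic Game Theory}, pages 374--389, 2019.

\bibitem[Hoffman(1952)]{Hoffman1952}
A.~J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49:263--265, 1952.

\bibitem[Hylland and Zeckhauser(1979)]{HyllandZeckhauser1979}
A.~Hylland and R.~Zeckhauser. The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87:293--314, 1979.

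\bibitem[Jackson and Kremer(2007)]{JacksonKremer2007}
M.~O. Jackson and I.~Kremer. Envy-freeness and implementation in large economies. \emph{Review of Economic Design}, 11:185--198, 2007.

\bibitem[Kinoshita(1952)]{Kinoshita1952}
S.~Kinoshita. On essential components of the set of fixed points. \emph{Osaka Mathematical Journal}, 4:19--22, 1952.

\bibitem[Kojima and Manea(2010)]{KojimaManea2010}
F.~Kojima and M.~Manea. Incentives in the probabilistic serial mechanism. \emph{Journal of Economic Theory}, 145:106--123, 2010.

\bibitem[Mangasarian and Meyer(1979)]{MangasarianMeyer1979}
O.~L. Mangasarian and R.~R. Meyer. Nonlinear perturbation of linear programs. \emph{SIAM Journal on Control and Optimization}, 17:745--752, 1979.

\bibitem[Nguyen(2026)]{Nguyen2026}
T.~Nguyen. What makes a market large? arXiv:2612.06241, 2026.

\bibitem[Nguyen et~al.(2025)Nguyen, Teytelboym, and Vardi]{NguyenTeytelboymVardi2025}
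T.~Nguyen, A.~Teytelboym, and S.~Vardi. Efficiency, envy, and incentives in combinatorial assignment. arXiv:2509.13198, 2025.

\bibitem[Vakarova(2026)]{Vakarova2026}
A.~Vakarova. Existence and optimality of envy-free random allocations. arXiv:2605.28263, 2026.

\bibitem[van~den Dries(1998)]{vandenDries1998}
L.~van~den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem[Zhou(1990)]{Zhou1990}
L.~Zhou. On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory}, 52:123--135, 1990.

\end{thebibliography}

\end{document}
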